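\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{mathptmx}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Ordo}{\mathrm{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wind}{wind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{Folding on the cylinder and the strict variance bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

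\begin{document}

\begin{abstract}
We give a short proof of Hedenmalm's theorem that the maximal asymptotic
variance of the schlicht class is less than $1$, in its uniform
finite-radius form. The signed-area folding inequality is applied once,
to the logarithmic lift of the map, with one explicit weight. The strict
gain is the first variation of this inequality with respect to the
weight, and a pointwise identity shows that it is the integral of a
square. The proof needs no zero packing, no pairing of saddles with
maxima, no target cutoff, and no reduction to bounded maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
We write $\mathcal S$ for the family of univalent functions $f$ on the
unit disk $\D$ such that $f(0)=0$ and $f'(0)=1$. The logarithms
$\log f'(w)$ and $\log(f(w)/w)$ are taken to be $0$ at $w=0$. The
rotation-invariant probability measure on the unit circle $\T$ is
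denoted by $\diff s$, and
\[
 L(r):=\log\frac1{1-r^2},\qquad 0<r<1.
\]
Our purpose is a new proof of the main theorem of
Hedenmalm~\cite{HedenmalmFolding}.

\begin{thm}\label{thm:main}
There are absolute constants $0<\Sigma_{\mathrm{fold}}^2<1$ and $C$ for
which
\begin{equation}\label{eq:main}
 \int_\T|\log f'(r\zeta)|^2\,\diff s(\zeta)
 \le\Sigma_{\mathrm{fold}}^2\,L(r)+C\sqrt{L(r)}
\end{equation}
whenever $f\in\mathcal S$ and $1/\e<r<1$.
\end{thm}

Since $C$ does not depend on $f$, the supremum over $\mathcal S$ may be
taken before the limit in $r$.

\begin{cor}\label{cor:main}
\[
 \Sigma_{\max}^2:=\limsup_{r\to1^-}\,\sup_{f\in\mathcal S}\frac1{L(r)}
 \int_\T|\log f'(r\zeta)|^2\,\diff s(\zeta)<1.
\]
\end{cor}

We work in the upper half-plane $\Hp$, with coordinate $z=x+\imag y$.
The \emph{logarithmic lift} of $f\in\mathcal S$ is
\begin{equation}\label{eq:lift}
 F(z):=z-\imag\log\frac{f(\e^{\imag z})}{\e^{\imag z}},\qquad z\in\Hp.
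\end{equation}
It satisfies $\e^{\imag F(z)}=f(\e^{\imag z})$ and
$F(z+2\pi)=F(z)+2\pi$. Hence $F$ is injective, both on $\Hp$ and
modulo $2\pi$. We put
\[
 N:=\frac{F''}{F'},\qquad q:=4y^2|N|^2.
\]
The theorem will follow from the energy estimate
\[
 \frac1{2\pi}\int_\varepsilon^1\!\int_0^{2\pi}q\,
 \frac{\diff x\,\diff y}{y}
 \le\Sigma_{\mathrm{fold}}^2\log\frac1\varepsilon+\Ordo(1),
 \qquad 0<\varepsilon<1,
\]
in which the size of $f(\D)$ does not appear.

\subsection{Background and proof strategy}
The mean-square growth of $\log f'$ is closely tied to Makarov's law of
the iterated logarithm~\cite{Makarov}. Upper bounds based on area
theorems were obtained in \cite{HedenmalmShimorin,HedenmalmKayumov}.
The signed-area, or folding, method originates in the OpenAI preprints
\cite{OpenAIBrennan,OpenAIStrict}, and Binder, Ivrii, Prause, and
Smirnov~\cite{BIPS} gave it a short deterministic form.
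Lemma~\ref{lem:folding} below is their inequality, moved to the
cylinder and stated for a general weight. Its proof is their index
count, phrased with winding numbers.

In~\cite{HedenmalmFolding} the weight is radial, and the strict gain is
extracted from the critical points. This takes a height estimate at
saddles, a genericity lemma for critical heights, a matching of saddles
with higher maxima, and the positivity of the hyperbolic zero-packing
density~\cite{HedenmalmAJM}. A radial weight also gives the folding map
a pole at the origin. The pole requires a target cutoff, whose cost
depends on $\sup|f|$ and is then removed by a root transform.

We replace both parts of that argument. First, on the cylinder the
weight can increase with $y$ everywhere, so the folding map has no pole
and all of $\mathcal S$ is treated at once. The lift~\eqref{eq:lift}
may be seen as the root transform of~\cite{HedenmalmFolding} of
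infinite order. Second, we use the folding inequality only in its
nonstrict form, and vary the weight. With respect to
$\diff x\,\diff y/y$, the weight $y$ shows that the average of $q-1$ is
at most $0$. The weight $y\e^{tb}$ shows that the average of
$(1+tb)(q-1)$ is at most $\Ordo(t^2)$. For
\[
 b:=-y^2\Delta q,\qquad \Delta=\partial_x^2+\partial_y^2,
\]
the functions $b(q-1)$ and $q^2$ have the same average, so the gain is
of first order in $t$.

The idea of seeking strictness by letting the weight depend on the
nonlinearity appears in~\cite[\S1.4]{BIPS}. There a perturbation of
arctangent type is proposed for the integral means spectrum at nonzero
exponents, with the details deferred. What we add is the formulation on
the cylinder, the first-variation computation of
Lemma~\ref{lem:variation}, and the choice of $b$, which makes a
rigidity theorem unnecessary. The identity behind that choice,
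Lemma~\ref{lem:square}, is a relative of an energy identity for Neumann
cells in~\cite[\S3.3]{HedenmalmFolding}, which is not used there for
the variance bound.

\section{Folding on the cylinder and the finite-scale estimate}

We use three classical facts about $\mathcal S$, all found
in~\cite{Duren}: its compactness, Bieberbach's inequality
$|f''(0)|\le4$, and the growth theorem
\[
 \frac{|w|}{(1+|w|)^2}\le|f(w)|\le\frac{|w|}{(1-|w|)^2}.
\]
We also use elementary properties of winding numbers, Sard's theorem,
and the area formula. The last says that if $G$ is a smooth planar map
with Jacobian $J_G$ and $\varphi\ge0$ is Borel, then the area integral
of $\varphi|J_G|$ equals that of
$\xi\mapsto\sum_{G(z)=\xi}\varphi(z)$.

For fixed $r$, the bound~\eqref{eq:main} passes from the dilations
$f(\rho w)/\rho\in\mathcal S$ to $f$ as $\rho\to1^-$. We therefore
assume from now on that $f$ is univalent near $\overline\D$. Then $F$
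is holomorphic across $\R$ and $F(z)-z$ is bounded on
$\overline{\Hp}$. These properties are used only qualitatively:
\emph{all implied constants below are absolute}. Periodic means
invariant under $z\mapsto z+2\pi$, and the subscripts $x,y,z,\bar z$
denote partial derivatives.

\subsection{The folding Jacobian and the winding count}
Call a smooth periodic function $W:\Hp\to(0,\infty)$ an
\emph{admissible weight} if $W/y$ is bounded, $W_z$ has no zeros, and
$\log W$ is superharmonic. Its folding map and weighted Jacobian are
\[
 G:=F-\frac{W}{W_z}F',\qquad E:=\frac{W J_G}{|F-G|^2}.
\]
Logarithmic differentiation of $F-G=WF'/W_z$ gives
\[
 \frac{G_z}{F-G}=\frac{W_{zz}}{W_z}-N,\qquad
 \frac{G_{\bar z}}{F-G}=\frac{W_{z\bar z}}{W_z}-\frac{W_{\bar z}}{W}.
\]
As $J_G=|G_z|^2-|G_{\bar z}|^2$, it follows that
\begin{equation}\label{eq:E}
 E=W\left|N-\frac{W_{zz}}{W_z}\right|^2
  -W\left|\frac{W_{\bar z}}{W}-\frac{W_{z\bar z}}{W_z}\right|^2.
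\end{equation}

The next lemma contains all the topology that we need.

\begin{lem}\label{lem:folding}
Let $W$ be admissible, and suppose that $E$ is integrable over
$\Pi:=\{z\in\Hp:0\le x<2\pi\}$. Then
\[
 \int_\Pi E\,\diff x\,\diff y\le0.
\]
\end{lem}

\begin{proof}
Let $\xi\notin F(\R)$ be a regular value of $G$. Almost every
$\xi\in\C$ is of this kind. The smooth function
\[
 D^\xi:=\frac{|F-\xi|^2}{W}
\]
is subharmonic, because its logarithm is. Its sublevel sets are
compact: each lies in a set
$\{z\in\overline{\Hp}:|F(z)-\xi|^2\le Ay\}$ with $A<\infty$, which is
closed, bounded, and disjoint from $\R$.

Let $\lambda>0$ be a regular value of $D^\xi$. Then
$\{D^\xi=\lambda\}$ consists of finitely many disjoint smooth Jordan
curves. Inside each of them $D^\xi<\lambda$, by the maximum principle,
so the curves are not nested. The part of $\Hp$ outside all the curves
is connected and unbounded, so $D^\xi>\lambda$ there. Thus
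$\{D^\xi<\lambda\}$ is the disjoint union of the interiors of the
curves.

Take one such curve $\gamma$, positively oriented, and consider the
factorization
\[
 \partial_zD^\xi=-\frac{W_z}{W^2}\,\overline{(F-\xi)}\,(G-\xi).
\]
On $\gamma$ the left side is the conjugate of a nonvanishing normal
field, so its winding number about $0$ is $-1$. The factor $W_z/W^2$
has no zeros in $\Hp$, so its winding number is $0$. Since $F$ is
univalent, we obtain
\[
 \wind_\gamma(G-\xi)=\wind_\gamma(F-\xi)-1\le0.
\]
The left side is the sum of $\sgn J_G$ over the finitely many solutions
of $G(z)=\xi$ inside $\gamma$. At any solution of $G(z)=\xi$, the value
of $D^\xi$ is that of the positive function $D:=|F-G|^2/W$. Summing
over the curves, we find that for almost every $\xi$, and then for
almost every $\lambda>0$,
\[
 n(\xi,\lambda):=\sum_{G(z)=\xi,\ D(z)<\lambda}\sgn J_G(z)\le0.
\]

Let $\Pi':=\{\xi:0\le\re\xi<2\pi\}$. Since $G(z+2\pi)=G(z)+2\pi$, both
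$\Pi$ and $G^{-1}(\Pi')$ are fundamental sets for translation by
$2\pi$. Hence the periodic function $E=J_G/D$ has the same integral
over the two sets. By the area formula and the identity
$1/D=\int_D^\infty\lambda^{-2}\,\diff\lambda$,
\[
 \int_\Pi E\,\diff x\,\diff y
 =\int_{\Pi'}\sum_{G(z)=\xi}\frac{\sgn J_G(z)}{D(z)}\,\diff^2\xi
 =\int_{\Pi'}\int_0^\infty n(\xi,\lambda)\,
   \frac{\diff\lambda}{\lambda^2}\,\diff^2\xi\le0.
\]
The same computation with $|\sgn J_G|$ in place of $\sgn J_G$ gives
$\int_\Pi|E|\,\diff x\,\diff y<\infty$, which justifies the
interchanges.
\end{proof}

\subsection{The nonlinearity and a divergence identity}
Bieberbach's inequality for
$w\mapsto(F(z+yw)-F(z))/(yF'(z))$ reads $y|N(z)|\le4$. Cauchy's
estimates on disks of radius $y/2$ then give
$N^{(k)}=\Ordo(y^{-k-1})$ for $k\le4$. Consequently, the smooth
periodic functions $q=4y^2N\overline N$ and $b=-y^2\Delta q$ satisfy
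\begin{equation}\label{eq:bounds}
 |\nabla^kq|+|\nabla^kb|=\Ordo(y^{-k})\quad\text{on }\Hp,
 \qquad k=0,1,2.
\end{equation}

Fix $0<\varepsilon<1$. For a periodic function $\varphi$, put
\[
 I(\varphi):=\frac1{2\pi}\int_\varepsilon^1\!\int_0^{2\pi}
 \varphi\,\frac{\diff x\,\diff y}{y},\qquad
 \ell:=I(1)=\log\frac1\varepsilon.
\]
Suppose that $X$ is smooth and periodic, with $X=\Ordo(1)$ on the band
$\varepsilon\le y\le1$. Then
\begin{equation}\label{eq:div}
 I(yX_x)=0,\qquad I(yX_y)=\Ordo(1),\qquad I(yX_z)=\Ordo(1),
\end{equation}
by the fundamental theorem of calculus.

The following identity is the source of the strict gain.

\begin{lem}\label{lem:square}
We have $I\bigl(b(q-1)\bigr)=I(q^2)+\Ordo(1)$.
\end{lem}

\begin{proof}
Where $N\ne0$, the function $\log|N|$ is harmonic, so
$\Delta\log q=-2/y^2$. Equivalently,
\[
 |\nabla q|^2=q\Delta q+\frac{2q^2}{y^2}.
\]
This also holds at the zeros of $N$, where $q$ and $\nabla q$ vanish.
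Therefore $\Delta(q^2)=4q\Delta q+4q^2/y^2$, and with $p:=q-q^2/4$ we
get
\[
 b(q-1)=q^2+y^2\Delta p
 =q^2+y\,\partial_x(yp_x)+y\,\partial_y(yp_y-p).
\]
Now apply \eqref{eq:bounds} and \eqref{eq:div}.
\end{proof}

\subsection{The perturbed weight and its first variation}
For $0<t\le1$, define
\begin{equation}\label{eq:weight}
 W:=\frac{y^2\,\e^{tb}}{(y+\varepsilon)\sqrt{1+y}}=y\,\e^{h},
 \qquad
 h:=tb-\log\Bigl(1+\frac\varepsilon y\Bigr)-\frac12\log(1+y).
\end{equation}
This is the weight $y\e^{tb}$, damped below $y=\varepsilon$ and above
$y=1$. We insert it in Lemma~\ref{lem:folding} and expand to first
order.

\begin{lem}\label{lem:variation}
There is an absolute constant $t_0\in(0,1]$ such that
\[
 I\bigl((1+tb)(q-1)\bigr)\le\Ordo(1+t^2\ell),\qquad 0<t\le t_0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:bounds}, we can choose $t_0$ so that, for $t\le t_0$ and
on all of $\Hp$,
\begin{align*}
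 y\,\partial_y\log W
 &=2-\frac{y}{y+\varepsilon}-\frac{y}{2(1+y)}+t\,yb_y\ge\frac14,\\
 -y^2\Delta\log W
 &=2-\frac{y^2}{(y+\varepsilon)^2}-\frac{y^2}{2(1+y)^2}
   -t\,y^2\Delta b\ge\frac14.
\end{align*}
As $W=\Ordo(y)$, the weight is admissible, and $|W_z|\ge W/(8y)$. For
$k=1,2$ we have $|\nabla^kh|=\Ordo(y^{-k})$, and hence
$|\nabla^kW|=\Ordo(W/y^k)$. Formula~\eqref{eq:E} now gives
\[
 E=\Ordo\Bigl(\frac W{y^2}\Bigr)
 =\Ordo\Bigl(\frac1{(y+\varepsilon)\sqrt{1+y}}\Bigr).
\]
So $E$ is integrable over $\Pi$, and the parts $y<\varepsilon$ and
$y>1$ contribute $\Ordo(1)$. By Lemma~\ref{lem:folding},
\begin{equation}\label{eq:band}
 I(yE)\le\Ordo(1).
\end{equation}

For the rest of the proof let $\varepsilon\le y\le1$. Here
$h=\Ordo(1)$, so $W\asymp y$ and $|W_z|\asymp1$. Put
$\eta:=t+y+\varepsilon/y\le3$. From \eqref{eq:bounds} and
\eqref{eq:weight} we have $|\nabla^kh|=\Ordo(\eta y^{-k})$ for
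$k=0,1,2$. Thus $W=y+v$, where $v:=y(\e^h-1)$ satisfies
\[
 |\nabla^kv|=\Ordo(\eta\,y^{1-k}),\qquad k=0,1,2.
\]
We expand the two squares in \eqref{eq:E}. The terms that are quadratic
in $W_{zz}=v_{zz}$ or $W_{z\bar z}=v_{z\bar z}$ are $\Ordo(\eta^2/y)$,
so
\[
 E=W|N|^2-2\re\Bigl(\frac{W}{W_z}\overline N v_{zz}\Bigr)
   -\frac{|W_z|^2}{W}+2v_{z\bar z}+\Ordo\Bigl(\frac{\eta^2}y\Bigr).
\]
Since $W_z=-\imag/2+v_z$, we have $W/W_z=2\imag y+\Ordo(\eta y)$.
Since also $\partial_z\overline N=0$,
\[
 \frac{W}{W_z}\overline Nv_{zz}
 =2\imag y\overline Nv_{zz}+\Ordo\Bigl(\frac{\eta^2}y\Bigr)
 =\partial_z\bigl[\,\overline N(2\imag yv_z-v)\bigr]
  +\Ordo\Bigl(\frac{\eta^2}y\Bigr).
\]
Next, $4|W_z|^2=1+2v_y+|\nabla v|^2$ gives
\[
 \frac{|W_z|^2}{W}
 =\frac1{4y}+\frac{v_y}{2y}-\frac{v}{4y^2}
   +\Ordo\Bigl(\frac{\eta^2}y\Bigr)
 =\frac{W}{4y^2}+\partial_y\Bigl[\frac v{2y}\Bigr]
   +\Ordo\Bigl(\frac{\eta^2}y\Bigr).
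\]
Finally, $2v_{z\bar z}=\partial_z[2v_{\bar z}]$. The three functions in
square brackets are periodic and $\Ordo(1)$, so \eqref{eq:div} applies
to them. What remains of $E$ is
$W\bigl(|N|^2-1/(4y^2)\bigr)=\e^h(q-1)/(4y)$. Hence
\[
 4I(yE)=I\bigl(\e^h(q-1)\bigr)+\Ordo\bigl(1+I(\eta^2)\bigr).
\]
Both $\eta^2$ and $\e^h-1-tb$ are $\Ordo(t^2+y+\varepsilon/y)$, and
$I(t^2+y+\varepsilon/y)\le t^2\ell+2$. As $q$ is bounded, the lemma
follows from \eqref{eq:band}.
\end{proof}

\subsection{The Littlewood--Paley comparison}
It remains to relate $I(q)$ to the circle means of $\log f'$.

\begin{lem}\label{lem:LP}
If $r=\e^{-\varepsilon}$, then
\[
 \Bigl(\int_\T|\log f'(r\zeta)|^2\,\diff s(\zeta)\Bigr)^{1/2}
 \le I(q)^{1/2}+\Ordo(1).
\]
\end{lem}

\begin{proof}
With $w=\e^{\imag z}$ we have $F'(z)=wf'(w)/f(w)$, so
\begin{equation}\label{eq:split}
 \log f'(\e^{\imag z})=\log F'(z)+\imag\bigl(F(z)-z\bigr).
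\end{equation}
Let $g(z)=\sum_{n\ge1}c_n\e^{\imag nz}$ be either term on the right,
and put
\[
 m(y):=\frac1{2\pi}\int_0^{2\pi}|g(x+\imag y)|^2\,\diff x
 =\sum_{n\ge1}|c_n|^2\e^{-2ny}.
\]
Then $m'\le0$, and $m''(y)$ is the mean of $4|g'|^2$ at height $y$. By
compactness of $\mathcal S$, both $m(1)$ and $m'(1)$ are $\Ordo(1)$.
Therefore
\begin{equation}\label{eq:LP}
 I\bigl(4y^2|g'|^2\bigr)=\int_\varepsilon^1y\,m''(y)\,\diff y
 =\bigl[y\,m'(y)-m(y)\bigr]_\varepsilon^1\ge m(\varepsilon)-\Ordo(1).
\end{equation}
For $g=\log F'$, this says that $m(\varepsilon)\le I(q)+\Ordo(1)$.

For $g=\imag(F-z)$ we show that $m(\varepsilon)=\Ordo(1)$. The sharp
bound is due to Duren and Leung~\cite{DurenLeung}, but a crude area
estimate is enough. By the growth theorem,
$4\sinh^2(y/2)\le\e^{\im F}\le4\cosh^2(y/2)$. So for $0<\sigma<1$, the
map $F$ sends the band $\sigma<y<1$ into the band
$2\log\sigma<\im\xi<2$, injectively modulo $2\pi$. Comparing areas, we
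get
\[
 \frac1{2\pi}\int_\sigma^1\!\int_0^{2\pi}|F'|^2\,\diff x\,\diff y
 \le2+2\log\frac1\sigma.
\]
Integration over $0<\sigma<1$ gives $I(y^2|F'|^2)\le4$. Since
$|g'|\le|F'|+1$, the left side of \eqref{eq:LP} is $\Ordo(1)$, as
required. The lemma now follows from \eqref{eq:split} and the triangle
inequality.
\end{proof}

\subsection{The strict energy estimate and proof of the main theorem}
Lemmas~\ref{lem:square} and~\ref{lem:variation} combine to give the
estimate announced in the introduction.

\begin{prop}\label{prop:energy}
There is an absolute constant $0<\Sigma_{\mathrm{fold}}^2<1$ such that
\[
 I(q)\le\Sigma_{\mathrm{fold}}^2\,\ell+\Ordo(1).
\]
\end{prop}

\begin{proof}
By the two lemmas, there is an absolute constant $K>0$ such that
\[
 I(q)-\ell+t\,I(q^2)\le K(1+t^2\ell),\qquad 0<t\le t_0.
\]
Since $q^2\ge2q-1$, this implies
\[
 (1+2t)\,I(q)\le(1+t+Kt^2)\,\ell+K.
\]
With $t:=\min\{t_0,1/(2K)\}$, the assertion holds for
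\[
 \Sigma_{\mathrm{fold}}^2:=\frac{1+\frac32t}{1+2t}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r=\e^{-\varepsilon}$ with $0<\varepsilon<1$. Since
$1-r^2\le2\varepsilon$, we have $\ell\le L(r)+\log2$.
Lemma~\ref{lem:LP} and Proposition~\ref{prop:energy} give
\[
 \Bigl(\int_\T|\log f'(r\zeta)|^2\,\diff s(\zeta)\Bigr)^{1/2}
 \le\bigl(\Sigma_{\mathrm{fold}}^2\,L(r)\bigr)^{1/2}+\Ordo(1).
\]
Squaring, and using $L(r)\ge L(1/\e)>0$, we obtain \eqref{eq:main}.
\end{proof}

Corollary~\ref{cor:main} is an immediate consequence.

\begin{rem}
The gap $1-\Sigma_{\mathrm{fold}}^2$ can be computed from the constants
in \eqref{eq:bounds}, but it is very small and we have not tried to
optimize it. According to \cite[\S2.6]{HedenmalmFolding}, the true gap
$1-\Sigma_{\max}^2$ is less than $0.053$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BIPS}
I. Binder, O. Ivrii, I. Prause, and S. Smirnov,
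\emph{Brennan's conjecture and the universal integral means spectrum},
preprint (2026), arXiv:2610.23853.

\bibitem{Duren}
P. L. Duren, \emph{Univalent functions}, Grundlehren der mathematischen
Wissenschaften, vol.~259, Springer, New York, 1983.

\bibitem{DurenLeung}
P. L. Duren and Y. J. Leung,
\emph{Logarithmic coefficients of univalent functions},
J. Analyse Math. \textbf{36} (1979), 36--43.

\bibitem{HedenmalmAJM}
H. Hedenmalm,
\emph{Bloch functions, asymptotic variance, and geometric zero packing},
Amer. J. Math. \textbf{142} (2020), 267--321.

\bibitem{HedenmalmFolding}
H. Hedenmalm,
\emph{Geometric folding and maximal asymptotic variance},
preprint (2026), arXiv:2611.09697.

\bibitem{HedenmalmKayumov}
H. Hedenmalm and I. Kayumov,
\emph{On the Makarov law of the iterated logarithm},
Proc. Amer. Math. Soc. \textbf{135} (2007), 2235--2248.

\bibitem{HedenmalmShimorin}
H. Hedenmalm and S. Shimorin,
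\emph{Weighted Bergman spaces and the integral means spectrum of
conformal mappings}, Duke Math. J. \textbf{127} (2005), 341--393.

\bibitem{Makarov}
N. G. Makarov,
\emph{On the distortion of boundary sets under conformal mappings},
Proc. London Math. Soc. (3) \textbf{51} (1985), 369--384.

\bibitem{OpenAIBrennan}
OpenAI,
\emph{Brennan's conjecture and sharp inverse-square integral means},
preprint (2026), \texttt{github.com/openai/math}.

\bibitem{OpenAIStrict}
OpenAI,
\emph{A strict inverse-first-power bound for univalent functions},
preprint (2026), \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
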